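\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\fF{{\mathfrak F}}
\def\fG{{\mathfrak G}}
\def\fM{{\mathfrak M}}
\def\var{\varepsilon}
\newcommand{\Law}[1]{\mathcal{L}_{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp Averaging Principles and Pullback Attractors]{Sharp Averaging Principles and Pullback Attractors for McKean--Vlasov Stochastic Reaction--Diffusion Equations in Arbitrary Dimension}
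\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study McKean--Vlasov stochastic reaction--diffusion equations on $\T^d$ with damping $\gamma(t/\var)|u|^{p-2}u$ and rapidly oscillating Lipschitz drift and noise, for all $d\ge1$ and $p>2$. The laws of the solutions converge on finite intervals, uniformly in the starting time, if and only if $\gamma$, the drift and the noise covariance have uniform time averages in the weak sense. Mean-square convergence is characterized in a similar way. For dissipative equations, it extends to bounded entire solutions on the whole line exactly when the averaged equation has only one such solution. Finally, a bounded absorbing set suffices for the existence and upper semicontinuity of pullback attractors in the quadratic Wasserstein space. If $\gamma$ has positive mean, such a set exists whatever the size of the other coefficients.
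\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the two Bogolyubov theorems and the global averaging principle for the equation
\begin{equation}\label{eq:one}
du_\var=\Big[\Delta u_\var-\lambda u_\var-\gamma\big(\tfrac t\var\big)|u_\var|^{p-2}u_\var
+f\big(\tfrac t\var,u_\var,\Law{u_\var(t)}\big)\Big]dt
+g\big(\tfrac t\var,u_\var,\Law{u_\var(t)}\big)\,dW_t
\end{equation}
in the space $H$ of mean-zero functions in $L^2(\T^d)$. Here $0<\var\le1$, $\lambda>0$, $\Law X$ is the law of $X$, and $W$ is a cylindrical Wiener process. The dimension $d\ge1$ and the exponent $p>2$ are arbitrary. The bounded function $\gamma\ge0$ may vanish on intervals, and $f,g$ are Lipschitz in the state and in the law. The expected limit as $\var\to0$ is
\begin{equation}\label{eq:two}
d\bar u=\big[\Delta\bar u-\lambda\bar u-\bar\gamma|\bar u|^{p-2}\bar u+\bar f(\bar u,\Law{\bar u(t)})\big]dt+\bar g(\bar u,\Law{\bar u(t)})\,dW_t .
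\end{equation}

The method of averaging comes from the theory of nonlinear oscillations \cite{BM}. Khasminskii \cite{Kh} showed for It\^o equations that convergence in law is governed by the average of the covariance $gg^*$. For stochastic evolution equations, averaging was derived from integral continuity theorems in \cite{SV,MSV}. Averaging of the covariance was obtained by Vrko\v c \cite{Vr} and by Kamenskii, Mellah and Raynaud de Fitte \cite{KMR}. Cheng and Liu \cite{ChL} proved the second Bogolyubov theorem and the global averaging principle for monotone equations. The coefficients in these works do not depend on the law. For distribution-dependent equations, see \cite{HLL,CHR} for finite-time averaging and \cite{SSLW,LL} for attractors in spaces of laws.

Our starting point is the work of Chen, Cheng and Liu \cite{CCL}, who proved all three averaging principles for \eqref{eq:one} under the following restrictions.
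\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item They take $d\le3$ and $p=4$, and $g$ must also be Lipschitz in the $H^1$ norm. Their finite-time theorem needs initial data in $L^4(\Omega;H^1)$.
\item The time averages of $\|g-\bar g\|^2$ must tend to zero. An almost periodic $g$ is then constant in time.
\item On the whole line they assume $\lambda_1+\lambda>2L_f+2L_g^2$, where $L_f,L_g$ are the Lipschitz constants and $\lambda_1$ is the first eigenvalue of $-\Delta$ on $H$. For attractors they assume
\begin{equation}\label{eq:diss}
2\ip{f(t,x,\mu),x}+\|g(t,x,\mu)\|^2\le c_0+c_1\|x\|^2+c_2\int_H\|z\|^2\mu(dz)
\end{equation}
with $2(\lambda_1+\lambda)>\max\{c_1+c_2,\,c_1+2L_g^2\}$.
\end{enumerate}
Chen and Liu \cite{CL} subsequently treated the two-dimensional Navier--Stokes equations by a martingale method. They keep (b) and the $H^1$ hypothesis on $g$. They need only the analogue of $2(\lambda_1+\lambda)>c_1+c_2$, but attraction is then in the bounded-Lipschitz metric, for sets of laws with a bounded moment of order greater than two.

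We remove restriction (a) and replace (b) and (c) as follows.

First, we give necessary and sufficient conditions for finite-time averaging with square-integrable data (Theorem~\ref{thmT}). The path laws converge in the Wasserstein distance, uniformly in the starting time, exactly when $\gamma$, the Fourier coefficients of $f$ and the matrix entries of $gg^*$ have uniform means. Mean-square convergence holds exactly when, in addition, a coordinatewise form of (b) holds.

Second, we remove the contraction condition on the whole line (Theorem~\ref{thmR}). For dissipative equations, every asymptotically stable invariant law of \eqref{eq:two} is approximated, uniformly on $\R$, by the laws of bounded entire solutions of \eqref{eq:one}. Finite-time mean-square averaging extends to bounded entire solutions if and only if \eqref{eq:two} has just one such solution.

Third, we prove that the attractors exist and satisfy
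\[
\lim_{\var\to0}\sup_{F\in\cH(F_0)}\dist\big(\cA^\var(F),\bar\cA\big)=0
\]
as soon as there is a bounded uniformly absorbing set (Theorem~\ref{thmA}). This is automatic when $\bar\gamma>0$. In that case \eqref{eq:diss} is not needed at all, and the convergence holds in every $W_q$. In particular, the global averaging principle holds for all almost periodic Lipschitz coefficients with $\gamma\not\equiv0$. Examples show that the attractors need not converge in the Hausdorff distance, and that the absorbing set cannot be dispensed with when $\bar\gamma=0$. The results are qualitative: we claim no rate of convergence.

There are two main difficulties. The first is that we have neither an $H^1$ energy estimate nor a Sobolev bound for the nonlinearity. We obtain compactness from the bounded quadratic forms $\ip{(I-e^{r\Delta})u,u}$, for which the damping has a favourable sign (Lemma~\ref{lem:high}). The second is that a bound on second moments gives no uniform integrability, which compactness in $W_2$ requires. We test the absorbing property on laws that put a small mass far from the origin. This yields a conditional Lyapunov inequality, and interpolation then gives uniform integrability (Lemmas~\ref{lem:drift} and~\ref{lem:ac}).

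Section~2 contains the statements and examples. Section~3 proves the finite-time theorem. Section~4 treats attractors and deduces the whole-line theorem. Well-posedness and the construction of $\bar g$ are in the appendix.

\medskip
\noindent\textbf{Notation.}
We write $\ip{\cdot,\cdot}$ for the $L^2$ pairing and $\|\cdot\|_p$ for the $L^p$ norm. The symbol $\|\cdot\|$ denotes the norm of $H$, of the noise space $U$, or of the Hilbert--Schmidt space $L_2(U,H)$. The Hilbert space $U$ is separable, and after adding unused coordinates we may take it infinite-dimensional. Put
\[
A=\Delta-\lambda,\qquad V=H\cap H^1(\T^d),\qquad \|u\|_V^2=-\ip{Au,u},\qquad N(u)=|u|^{p-2}u .
\]
Let $\{e_k\}$ be an orthonormal basis of $H$ with $-\Delta e_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. Let $P_n$ be the projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$, and put $\mathcal C_T=C([0,T];H)$.

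For a separable Banach space $E$, $\cP_2(E)$ is the space of laws with finite second moment $m_2(\mu)$, equipped with the Wasserstein metric $W_2$. A subset is relatively compact if and only if it is tight and $\|\cdot\|_E^2$ is uniformly integrable over it; this follows from Prokhorov's theorem and \cite[Theorem 6.9]{Vi}. We write $\dist(K,K')=\sup_{\mu\in K}\inf_{\nu\in K'}W_2(\mu,\nu)$. Constants may depend on $d,p,\lambda$ and on the number $L$ below without mention.

\section{Statement of Main Results}

\subsection{Assumptions}
We consider triples $F=(\gamma,f,g)$ of Borel maps $\gamma:\R\to\R$, $f:\R\times H\times\cP_2(H)\to H$ and $g:\R\times H\times\cP_2(H)\to L_2(U,H)$. We write $F\in\fF_L$ if $0\le\gamma\le L$ and, for $h=f$ and $h=g$,
\[
\|h(t,0,\delta_0)\|\le L,\qquad \|h(t,x,\mu)-h(t,y,\nu)\|\le L\big(\|x-y\|+W_2(\mu,\nu)\big).
\]
Set $\sigma_aF=F(\cdot+a)$ and $F^\var=F(\cdot/\var)$.

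\begin{de}\label{def:sol}
A \emph{basis} is a filtered probability space satisfying the usual conditions, together with a cylindrical Wiener process $W$ on $U$ relative to its filtration $(\cF_t)$. A \emph{solution with coefficients $F$} on $[s,\infty)$ is a continuous adapted $H$-valued process $u$ such that, for every $T>s$,
\[
\E\Big[\sup_{s\le t\le T}\|u(t)\|^2+\int_s^T\big(\|u\|_V^2+\gamma\|u\|_p^p\big)dt\Big]<\infty,
\]
and such that
\[
du=\big[Au-\gamma(t)N(u)+f(t,u,\Law{u(t)})\big]dt+g(t,u,\Law{u(t)})\,dW_t
\]
holds after pairing with each $e_k$. Terms carrying the factor $\gamma$ are zero where $\gamma=0$. A \emph{bounded entire solution} is a process on $\R$ that is a solution on every half-line $[s,\infty)$ and satisfies $\sup_t\E\|u(t)\|^2<\infty$.
\end{de}

The initial value problem is well posed by Lemma~\ref{lem:wp}. In the setting of \cite{CCL}, our solutions coincide with the mild solutions used there.

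A bounded Borel function $h:\R\to\R$ has the \emph{uniform mean} $\fM h$ if
\[
\lim_{T\to\infty}\sup_{a\in\R}\Big|\frac1T\int_a^{a+T}h(s)\,ds-\fM h\Big|=0 .
\]
Let $F_0=(\gamma,f,g)$ and $\bar F=(\bar\gamma,\bar f,\bar g)$, so that \eqref{eq:one} and \eqref{eq:two} have coefficients $F_0^\var$ and $\bar F$. The \emph{hull} $\cH(F_0)$ is the set of pointwise limits of sequences of translates of $F_0$. It is translation invariant and contains the hull used in \cite{CCL}. Let $\Psi(t,F,\mu)$ be the law at time $t$ of the solution with coefficients $F$ and law $\mu$ at time $0$, and put
\[
\Phi^\var(t,F,\mu)=\Psi(t,F^\var,\mu),\qquad \bar P_t^*\mu=\Psi(t,\bar F,\mu).
\]
We use the following conditions.
\begin{enumerate}[leftmargin=3.2em]
\item[(L)] $F_0,\bar F\in\fF_L$ for some $L$, and $\bar F$ does not depend on time.
\item[(A)] For all $x\in H$, $\mu\in\cP_2(H)$ and $j,k\ge1$,
\begin{gather*}
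\fM\gamma=\bar\gamma,\qquad \fM\ip{f(\cdot,x,\mu),e_k}=\ip{\bar f(x,\mu),e_k},\\
\fM\ip{gg^*(\cdot,x,\mu)e_j,e_k}=\ip{\bar g\bar g^*(x,\mu)e_j,e_k}.
\end{gather*}
\item[(A$+$)] Condition (A) holds, and $\fM\|(g(\cdot,x,\mu)-\bar g(x,\mu))^*e_k\|^2=0$ for all $x,\mu,k$.
\item[(D)] There is $R>0$ such that each bounded $K\subset\cP_2(H)$ has a time $T_K$ with
\[
m_2\big(\Phi^\var(t,F,\mu)\big)\le R\qquad (t\ge T_K,\ \mu\in K,\ F\in\cH(F_0),\ 0<\var\le1).
\]
\end{enumerate}

\begin{rem}\label{rem:A}
(i) The hypotheses (H1), (H2)(i) and (H3) of \cite{CCL} imply (L) and (A$+$).

(ii) Suppose that $F_0\in\fF_L$ and that the uniform means in (A) exist. Then some $\bar F$ satisfies (L) and (A), even if the averaged covariance is degenerate (Lemma~\ref{lem:root}). This applies whenever $\gamma$, $f(\cdot,x,\mu)$ and $g(\cdot,x,\mu)$ are almost periodic for each $(x,\mu)$.
\end{rem}

\subsection{Main results}
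We begin with the first Bogolyubov theorem and its converse. For $F\in\cH(F_0)$ and $\xi\in L^2(\Omega,\cF_0;H)$, let $u_\var^{F,\xi}$ and $\bar u^\xi$ be the solutions with coefficients $F^\var$ and $\bar F$ that start from $\xi$ at time $0$.

\begin{thm}\label{thmT}
Assume \textup{(L)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Condition \textup{(A)} holds if and only if, for every $T>0$ and every compact $K\subset\cP_2(H)$, the path laws on $\mathcal C_T$ satisfy
\begin{equation}\label{eq:weak}
\lim_{\var\to0}\ \sup_{F\in\cH(F_0)}\ \sup_{\Law\xi\in K}W_2\big(\Law{u_\var^{F,\xi}},\Law{\bar u^\xi}\big)=0 .
\end{equation}
\item Condition \textup{(A$+$)} holds if and only if, for all such $T$ and $K$,
\begin{equation}\label{eq:strong}
\lim_{\var\to0}\ \sup_{F\in\cH(F_0)}\ \sup_{\Law\xi\in K}\E\sup_{0\le t\le T}\|u_\var^{F,\xi}(t)-\bar u^\xi(t)\|^2=0 .
\end{equation}
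\end{enumerate}
\end{thm}

Next comes the second Bogolyubov theorem. A fixed point of $\bar P_t^*$ is \emph{asymptotically stable} if it is Lyapunov stable for $W_2$ and attracts each point of some neighbourhood.

\begin{thm}\label{thmR}
Assume \textup{(L)}, \textup{(A)} and \textup{(D)}. For each $\var$, some basis carries bounded entire solutions of both \eqref{eq:one} and \eqref{eq:two}. Moreover, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\bar\mu$ is an asymptotically stable fixed point of $\bar P^*_t$, then \eqref{eq:one} has bounded entire solutions $u_\var$, on suitable bases, with
\[
\lim_{\var\to0}\sup_{t\in\R}W_2(\Law{u_\var(t)},\bar\mu)=0 .
\]
\item Assume \textup{(A$+$)}, and put
\[
D_\var=\sup_{(u_\var,\bar u)}\ \sup_{s\in\R}\ \E\sup_{s\le t\le s+1}\|u_\var(t)-\bar u(t)\|^2,
\]
where $(u_\var,\bar u)$ runs over all pairs of bounded entire solutions of \eqref{eq:one} and \eqref{eq:two} on a common basis. Then $D_\var\to0$ as $\var\to0$ if and only if
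\begin{enumerate}
\item[\textup{(U)}] any two bounded entire solutions of \eqref{eq:two} on a common basis coincide.
\end{enumerate}
\end{enumerate}
\end{thm}

Our last result is the global averaging principle. A \emph{pullback attractor} of $\Phi^\var$ is a family of nonempty compact sets $\cA^\var(F)\subset\cP_2(H)$, $F\in\cH(F_0)$, such that
\[
\Phi^\var(t,F,\cA^\var(F))=\cA^\var(\sigma_{t/\var}F),\qquad
\lim_{t\to\infty}\dist\big(\Phi^\var(t,\sigma_{-t/\var}F,K),\cA^\var(F)\big)=0
\]
for every bounded $K$. A \emph{global attractor} is the autonomous special case.

\begin{thm}\label{thmA}
Assume \textup{(L)} and \textup{(A)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Condition \textup{(D)} holds if $\bar\gamma>0$. It also holds if \eqref{eq:diss} is satisfied with $2(\lambda_1+\lambda)>c_1+c_2$.
\item Condition \textup{(D)} is equivalent to the existence of a compact $\mathcal K\subset\cP_2(H)$ such that, for every bounded $K$,
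\[
\lim_{t\to\infty}\ \sup_{0<\var\le1}\ \sup_{F\in\cH(F_0)}\dist\big(\Phi^\var(t,F,K),\mathcal K\big)=0 .
\]
\item Under \textup{(D)}, each $\Phi^\var$ has a pullback attractor $\cA^\var$ and $\bar P_t^*$ has a global attractor $\bar\cA$. They satisfy
\begin{equation}\label{eq:usc}
\lim_{\var\to0}\sup_{F\in\cH(F_0)}\dist\big(\cA^\var(F),\bar\cA\big)=0,
\end{equation}
and, for every bounded $K$,
\begin{equation}\label{eq:joint}
\lim_{\var\to0,\ t\to\infty}\ \sup_{F\in\cH(F_0)}\dist\big(\Phi^\var(t,F,K),\bar\cA\big)=0 .
\end{equation}
\item If $\bar\gamma>0$, the attraction and convergence statements in \textup{(iii)} remain true for $K=\cP_2(H)$, and with $W_2$ replaced by $W_q$ for any $q\in[2,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:U}
Suppose that, for all square-integrable $X,Y$,
\[
2\E\ip{\bar f(X,\Law X)-\bar f(Y,\Law Y),X-Y}+\E\|\bar g(X,\Law X)-\bar g(Y,\Law Y)\|^2\le\alpha\,\E\|X-Y\|^2 .
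\]
Then (U) holds if $\alpha<2(\lambda_1+\lambda)$, and also if $\alpha=2(\lambda_1+\lambda)$ and $\bar\gamma>0$. Indeed, $(N(a)-N(b))(a-b)\ge c|a-b|^p$. So the mean-square distance $y$ of two bounded entire solutions satisfies $y'\le-cy$ or $y'\le-cy^{p/2}$ on $\R$, and must vanish.

Under the hypotheses of \cite[Theorem 2.4]{CCL} one can take $\alpha=4L_f+4L_g^2<2(\lambda_1+\lambda)$, and \eqref{eq:diss} holds with $c_1+c_2$ arbitrarily close to $\alpha$. Thus our results contain the convergence assertions of \cite[Theorems 2.3--2.5]{CCL}.
\end{rem}

\subsection{A model and two counterexamples}

\begin{exam}
We extend the model of \cite[Section 2.3]{CCL}. Let
\[
f(t,x,\mu)=a(t)Bx+b(t)h+m(t)\int_Hz\,\mu(dz),\qquad g(t,x,\mu)=q(t)Q,
\]
where $B$ is a bounded operator on $H$, $h\in H$ and $0\ne Q\in L_2(U,H)$. Let $\gamma,a,b,m,q$ be almost periodic, with $\gamma\ge0$ and $\gamma\not\equiv0$. Then $\bar\gamma>0$, and (A) holds with $\bar g=(\fM q^2)^{1/2}Q$. So \eqref{eq:weak} and all the conclusions of Theorem~\ref{thmA} hold, with no restriction on the size of the coefficients. If $q$ is not constant, \eqref{eq:strong} fails for every choice of $\bar g$. If $q\equiv1$, then \eqref{eq:strong} holds, and $D_\var\to0$ provided that $|\fM a|\,\|B\|_{\mathcal L(H)}+|\fM m|\le\lambda_1+\lambda$.
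\end{exam}

In the next two examples $\gamma=0$, $g=0$ and $\kappa=\lambda_1+\lambda$.

\begin{exam}[Failure of Hausdorff convergence]
Put $m(\mu)=\int\ip{z,e_1}\mu(dz)$ and $h(m)=-\kappa\min\{m,|m-1|\}$, and let
\[
f(t,x,\mu)=\big[\kappa m(\mu)+h(m(\mu))+\cos t\big]e_1 .
\]
This drift is bounded, Lipschitz and periodic, so (L), (A$+$) and (D) hold. Since $h(1)=0$, the law $\delta_{e_1}$ is stationary for \eqref{eq:two} and belongs to $\bar\cA$.

Along a bounded entire solution of \eqref{eq:one}, the function $y=m(\Law{u_\var(t)})-\var\sin(t/\var)$ solves $y'=h(y+\var\sin(t/\var))$. Suppose that $y(t_0)>\var$. Then $y$ is nonincreasing on $(-\infty,t_0]$ and has a finite limit $y_*>\var$ at $-\infty$. Integration over one period gives $\int_0^{2\pi}h(y_*+\var\sin s)\,ds=0$. This is impossible, because $h<0$ on $(0,\infty)\setminus\{1\}$. By the description \eqref{eq:defA} of the attractor, $m\le2\var$ on $\cA^\var(F_0)$. Hence $\dist(\bar\cA,\cA^\var(F_0))\ge1-2\var$.
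\end{exam}

\begin{exam}[Condition (D) cannot be dropped]
Let $f(t,x,\mu)=2\kappa(\ip{x,e_1}-|t|)^+e_1$. Then (L) and (A$+$) hold with $\bar f=0$, so \eqref{eq:two} has the global attractor $\{\delta_0\}$. Start \eqref{eq:one} at time $-s$ from the law $(1-\theta)\delta_0+\theta\delta_{\theta^{-1/2}e_1}$, whose second moment is $1$. On the second atom, $w=\theta^{1/2}\ip{u_\var,e_1}$ solves
\[
w'=-\kappa w+2\kappa\big(w-\theta^{1/2}|t|/\var\big)^+,\qquad w(-s)=1 .
\]
As $\theta\to0$, the second moment at time $0$ tends to $e^{2\kappa s}$. So there is no pullback attractor for any $\var$.

The choice $f(t,x,\mu)=\kappa x$, for which every $\delta_{ye_1}$ is stationary, shows that the inequality in Theorem~\ref{thmA}(i) must be strict.
\end{exam}

\section{The first Bogolyubov theorem and its converse}

Following the approach of \cite{SV,Vr}, we deduce averaging from an integral continuity theorem. For $F_n,F\in\fF_L$ we write $F_n\rightharpoonup F$ if, for all $x,\mu,j,k$, the integrals of
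\[
\gamma_n-\gamma,\qquad \ip{(f_n-f)(\cdot,x,\mu),e_k},\qquad \ip{(g_ng_n^*-gg^*)(\cdot,x,\mu)e_j,e_k}
\]
over every bounded interval tend to zero.

We also need systems of $\ell\le3$ equations. In that case $H$ is replaced by $H^\ell$, the maps $A$ and $N$ act componentwise, and $\gamma$ is a diagonal matrix. Each $e_k$ is supported in one component, and $\gamma\|u\|_p^p$ means $\sum_i\gamma_i\|u_i\|_p^p$. With this reading, Sections~\ref{sec:est}, \ref{sec:cont} and~\ref{sec:ac} apply to systems without change. The \emph{product} $F_1\times\dots\times F_\ell$ has components $\gamma_i(t)$, $f_i(t,x_i,\mu_i)$ and $g_i(t,x_i,\mu_i)$, where $\mu_i$ is the $i$th marginal of $\mu$. It satisfies the Lipschitz conditions with a larger $L$. Its solutions are the tuples of solutions driven by the same $W$.

\subsection{A priori and compactness estimates}\label{sec:est}
The first lemma is proved in the appendix.

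\begin{lem}\label{lem:wp}
Let $F\in\fF_L$ and $\xi\in L^2(\Omega,\cF_0;H)$. There is a unique solution with $u(0)=\xi$, and the law of $(u,W-W_0)$ depends only on $F$ and $\Law\xi$. Put $X=1+\|\xi\|^2+\E\|\xi\|^2$. Then, for $T>0$ and $q\ge1$,
\begin{gather}
\E\Big[\sup_{t\le T}\|u(t)\|^2+\int_0^T\big(\|u\|_V^2+\gamma\|u\|_p^p\big)dt\Big]\le C_T\,\E X,\label{eq:energy}\\
\E\Big[\sup_{t\le T}\|u(t)\|^{2q}\,\Big|\,\cF_0\Big]\le C_{T,q}X^q .\label{eq:cond}
\end{gather}
Moreover, let $u$ and $u'$ have the same initial value and solve
\begin{equation}\label{eq:input}
du=[Au-\gamma N(u)+\phi]\,dt+\psi\,dW
\end{equation}
with square-integrable progressive inputs $(\phi,\psi)$ and $(\phi',\psi')$ in $H\times L_2(U,H)$. Then, for $t\le T$,
\begin{equation}\label{eq:stab}
\E\sup_{s\le t}\|u(s)-u'(s)\|^2\le C_T\,\E\int_0^t\big(\|\phi-\phi'\|^2+\|\psi-\psi'\|^2\big)ds .
\end{equation}
\end{lem}

The next estimate replaces the $H^1$ bound of \cite{CCL}. Put $B_r=I-e^{r\Delta}$.

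\begin{lem}\label{lem:high}
Let $u$ be the solution with coefficients $F\in\fF_L$ and $u(0)=\xi$. Let $r=1/\lambda_{n+1}\le1$ and $0\le t_0\le T$. Then
\[
\E\sup_{t_0\le t\le T}\|(I-P_n)u(t)\|^2\le2e^{-t_0/\sqrt r}\,\E\ip{B_r\xi,\xi}+C_T\,r^{1/8}\,\E X .
\]
\end{lem}

\begin{proof}
Put $y=\ip{B_ru,u}$ and $\Lambda=r^{-1/2}$. The eigenvalues $b_k=1-e^{-r\lambda_k}$ of $B_r$ exceed $1/2$ for $k>n$, so $\|(I-P_n)u\|^2\le2y$.

We have $\lambda_kb_k\ge\Lambda b_k-1$ for all $k$. This is clear if $\lambda_k\ge\Lambda$, and otherwise $\Lambda b_k\le\Lambda r\lambda_k\le1$. Therefore
\[
2\ip{Au,B_ru}\le-\sum_k\lambda_kb_k\ip{u,e_k}^2\le-\Lambda y+\|u\|^2 .
\]
Since $e^{r\Delta}$ is a contraction of $L^p$, H\"older's inequality gives the classical sign condition (compare \cite{BS})
\[
\ip{N(u),B_ru}\ge\|u\|_p^p-\|u\|_p^{p-1}\|e^{r\Delta}u\|_p\ge0,\qquad u\in L^p .
\]
Let $Z=1+\sup_{t\le T}\|u(t)\|^2+\sup_{t\le T}\E\|u(t)\|^2$. As $0\le B_r\le I$, the It\^o formula of Lemma~\ref{lem:ito} yields
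\begin{equation}\label{eq:y}
y(t)\le e^{-\Lambda t}y(0)+\frac{CZ}\Lambda+\int_0^te^{-\Lambda(t-s)}dM_s,
\end{equation}
where $M$ is a continuous local martingale with $M_0=0$ and $d\ip M_t\le CZ^2dt$.

By the Burkholder--Davis--Gundy inequality and \eqref{eq:cond},
\[
\E\big[|M_t-M_s|^8\,\big|\,\cF_0\big]\le C_TX^8|t-s|^4 .
\]
Apply Kolmogorov's criterion to $M/X$, conditioned on an arbitrary event of $\cF_0$. It shows that the $\frac14$-H\"older seminorm satisfies $\E\big[[M]_{1/4}\,|\,\cF_0\big]\le C_TX$. Integration by parts gives
\[
\Big|\int_0^te^{-\Lambda(t-s)}dM_s\Big|=\Big|e^{-\Lambda t}M_t+\int_0^t\Lambda e^{-\Lambda(t-s)}(M_t-M_s)\,ds\Big|\le C\Lambda^{-1/4}[M]_{1/4}.
\]
Inserting this into \eqref{eq:y} proves the lemma.
\end{proof}

We shall use the following elementary bound. If $Y\ge0$ and $\E[Y^2|\cF_0]\le CX^2$, then splitting according to whether $X>b$ gives
\begin{equation}\label{eq:ui}
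\E[Y\mathbf 1_{Y>S}]\le\sqrt C\,\E[X\mathbf 1_{X>b}]+Cb^2/S,\qquad b,S>0 .
\end{equation}
So a family of such variables $Y$ is uniformly integrable whenever the corresponding family of variables $X$ is.

\begin{lem}\label{lem:tight}
Let $F$ range over $\fF_L$ and $\Law\xi$ over a set $K\subset\cP_2(H)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $K$ is bounded and $T>0$, the laws of $u(T)$ are tight on $H$.
\item If $K$ is compact, the laws of $u$ are relatively compact in $\cP_2(\mathcal C_T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:energy}, the laws of $P_nu(T)$ are tight for each $n$. By Lemma~\ref{lem:high} with $t_0=T$, $P_nu(T)\to u(T)$ in mean square, uniformly over the family. This gives tightness.

(ii) By Dini's theorem, $\E\ip{B_r\xi,\xi}\to0$ as $r\to0$, uniformly on $K$. So Lemma~\ref{lem:high} with $t_0=0$ reduces tightness to that of each coordinate $\ip{u,e_k}$ in $C([0,T])$. In the equation for this coordinate, the terms coming from $A$ and $f$ are Lipschitz in time with constant $C_kZ^{1/2}$. The stochastic integral has a $\frac14$-H\"older seminorm of bounded expectation, as in the previous proof. Finally,
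\[
\Big|\int_s^t\gamma\ip{N(u),e_k}\,d\tau\Big|\le C_k|t-s|^{1/p}\Big(\int_0^T\gamma\|u\|_p^p\,d\tau\Big)^{1-1/p}.
\]
Tightness follows from \eqref{eq:energy} and the Arzel\`a--Ascoli theorem. The variables $X$ are uniformly integrable because $K$ is compact. By \eqref{eq:cond} and \eqref{eq:ui}, so are the variables $\sup_{t\le T}\|u(t)\|^2$.
\end{proof}

\subsection{Continuity with respect to the coefficients}\label{sec:cont}

\begin{prop}\label{prop:cont}
Let $F_n\rightharpoonup F$ in $\fF_L$ and $\mu_n\to\mu$ in $\cP_2(H)$. Let $u_n$ be a solution with coefficients $F_n$ and initial law $\mu_n$. Then the law of $u_n$ converges in $\cP_2(\mathcal C_T)$ to the law of the solution with coefficients $F$ and initial law $\mu$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tight} and uniqueness in law, it suffices to show that the limit of any convergent subsequence is the law of a solution. By Skorokhod's theorem we may assume that $u_n\to u$ almost surely in $\mathcal C_T$. The marginals $\nu^n_t=\Law{u_n(t)}$ converge in $W_2$, uniformly in $t$, to the continuous curve $\nu_t=\Law{u(t)}$.

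Let $h_n,h$ be real Borel functions of $(t,x,\mu)$. Suppose that on bounded sets they are bounded and Lipschitz in $(x,\mu)$, uniformly in $n$ and $t$. Suppose also that $\int_s^t(h_n-h)(\tau,x,\mu)\,d\tau\to0$ for all $s,t,x,\mu$. Then, almost surely,
\begin{equation}\label{eq:freeze}
\int_0^th_n(s,u_n(s),\nu_s^n)\,ds\longrightarrow\int_0^th(s,u(s),\nu_s)\,ds,\qquad t\le T .
\end{equation}
Indeed, the Lipschitz bound allows us to replace $(u_n,\nu^n)$ by $(u,\nu)$, and then the continuous path $(u,\nu)$ by a step function. For step functions, \eqref{eq:freeze} is the hypothesis.

For $b>0$ put $N_b(a)=N(\max\{-b,\min\{a,b\}\})$. We apply \eqref{eq:freeze} to
\[
\ip{f_n,e_k},\qquad\ip{g_ng_n^*e_j,e_k},\qquad\gamma_n\ip{N_b(x),e_k},\qquad\gamma_n\big\||x|\wedge b\big\|_p^p .
\]
The last choice, together with \eqref{eq:energy} and monotone convergence as $b\to\infty$, gives $\E\int_0^T\gamma\|u\|_p^p\,dt\le C$. Fatou's lemma gives $\E\int_0^T\|u\|_V^2dt\le C$. Moreover,
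\begin{equation}\label{eq:trunc}
|N(a)-N_b(a)|\le|a|^p/b .
\end{equation}
Thus replacing $N$ by $N_b$ changes $\int_0^t\gamma_n\ip{N(u_n),e_k}ds$ and $\int_0^t\gamma\ip{N(u),e_k}ds$ by at most $C_k/b$ in $L^1(\Omega)$. It follows that the first integral converges to the second in probability.

Define
\begin{align*}
M_n^k(t)&=\ip{u_n(t)-u_n(0),e_k}-\int_0^t\ip{Au_n-\gamma_nN(u_n)+f_n(s,u_n,\nu^n_s),e_k}\,ds,\\
Q_n^{jk}(t)&=\int_0^t\ip{g_ng_n^*(s,u_n,\nu_s^n)e_j,e_k}\,ds,
\end{align*}
and define $M^k,Q^{jk}$ in the same way from $u$ and $F$. We have shown that $M_n^k(t)\to M^k(t)$ and $Q_n^{jk}(t)\to Q^{jk}(t)$ in probability. On the original basis, \eqref{eq:cond} gives
\[
\E\big[|M_n^k(t)|^4+|Q_n^{jk}(t)|^2\,\big|\,\cF_0\big]\le C_TX_n^2 ,
\]
where $X_n$ is the variable $X$ associated with $u_n(0)$. By \eqref{eq:ui}, $|M_n^k(t)|^2$ and $Q_n^{jk}(t)$ are uniformly integrable.

The processes $M_n^k$ and $M_n^jM_n^k-Q_n^{jk}$ are martingales for the filtration of $u_n$. We test their increments against bounded continuous functions of the past and pass to the limit. This shows that $M^k$ and $M^jM^k-Q^{jk}$ are continuous martingales for the filtration of $u$. Since $\sum_k\E Q^{kk}(T)<\infty$, the sum $M=\sum_kM^ke_k$ is a continuous square-integrable $H$-valued martingale with quadratic variation $\int_0^\cdot gg^*(s,u,\nu_s)\,ds$. By \cite[Theorem 8.2]{DPZ}, such a martingale equals $\int_0^\cdot g(s,u,\nu_s)\,dW_s$ for a cylindrical Wiener process on an extension of the probability space. Hence $u$ is a solution.
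\end{proof}

\subsection{Proof of the first Bogolyubov theorem}

\begin{proof}[Proof of Theorem~\ref{thmT}]
\emph{Sufficiency.} Every $F\in\cH(F_0)$ lies in $\fF_L$. By dominated convergence, each supremum over $a$ that occurs in (A) or (A$+$) is no larger for $F$ than for $F_0$. Hence, if $\var_n\to0$ and $F_n\in\cH(F_0)$, then
\begin{equation}\label{eq:conv}
F_n^{\var_n}\rightharpoonup\bar F\ \text{ under (A)},\qquad F_n^{\var_n}\times\bar F\rightharpoonup\bar F\times\bar F\ \text{ under (A$+$)}.
\end{equation}
For the product, the only new covariance entries are $\ip{g_n(t/\var_n,x_1,\mu_1)^*e_j,\bar g(x_2,\mu_2)^*e_k}_U$. Their integrals converge by (A$+$) and the Cauchy--Schwarz inequality.

Since $K$ is compact, it suffices to consider sequences $\var_n\to0$, $F_n\in\cH(F_0)$ and $\Law{\xi_n}\to\mu$. Applying Proposition~\ref{prop:cont} to $F_n^{\var_n}$ and to the constant sequence $\bar F$ gives \eqref{eq:weak}.

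For \eqref{eq:strong} we use the doubling idea of Gy\"ongy and Krylov \cite{GK}. By \eqref{eq:conv} and Proposition~\ref{prop:cont}, the law of the pair $(u_{\var_n}^{F_n,\xi_n},\bar u^{\xi_n})$ converges in $W_2$. The limit is the law of two solutions of \eqref{eq:two} with the same initial value and the same noise. These solutions coincide, which proves \eqref{eq:strong}.

\emph{Necessity of \textup{(A)}.} Let $\mu=\Law\xi$ have finite support in $\bigcup_nH_n$. Let $u$ be the solution starting from $\xi$ with any coefficients $F\in\fF_L$. Apply Lemma~\ref{lem:ito} to $u-\xi$, and use the convexity inequality $p\ip{N(u),u-\xi}\ge\|u\|_p^p-\|\xi\|_p^p$. This gives
\begin{equation}\label{eq:short}
\E\|u(t)-\xi\|^2+\E\int_0^t\gamma\|u\|_p^p\,ds\le C_\mu t,\qquad t\le1 .
\end{equation}
For large $b$ we have $N_b(\xi)=N(\xi)$. Then \eqref{eq:trunc} and \eqref{eq:short} yield
\[
\E\int_0^t\gamma\|N(u)-N(\xi)\|_1\,ds\le C_\mu t\big(b^{-1}+b^{p-2}\sqrt t\big).
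\]
So the left side is $o(t)$ as $t\to0$, uniformly in $F$.

Let $\varphi=\varphi_0\circ P_n$ with $\varphi_0\in C_c^\infty(H_n)$, and put
\[
\Gamma_F(s)=\int_H\Big[\ip{Ax-\gamma(s)N(x)+f(s,x,\mu),D\varphi(x)}+\tfrac12\operatorname{tr}\big(gg^*(s,x,\mu)D^2\varphi(x)\big)\Big]\mu(dx).
\]
It\^o's formula, the two preceding estimates and the Lipschitz conditions give
\[
\E\varphi(u(t))-\E\varphi(\xi)=\int_0^t\Gamma_F(s)\,ds+o(t),\qquad\text{uniformly in }F\in\fF_L .
\]
Subtract the identity for $F=\bar F$ from the identity for $F=(\sigma_aF_0)^\var$, with $\var=t/T$. By \eqref{eq:weak},
\[
\limsup_{T\to\infty}\ \sup_a\Big|\frac1T\int_a^{a+T}\Gamma_{F_0}(s)\,ds-\Gamma_{\bar F}\Big|\le\frac{o(t)}t .
\]
Letting $t\to0$, we obtain $\fM\Gamma_{F_0}=\Gamma_{\bar F}$.

Fix an atom $x$ of $\mu$ and indices $j,k$. Take $n\ge j,k$ so large that $H_n$ contains the support of $\mu$. Choose $\varphi_0$ to vanish near the other atoms. Near $x$, let $\varphi_0(z)$ equal either $\ip{z-x,e_j}\ip{z-x,e_k}$ or $\ip{z-x,e_k}$. The first choice gives the covariance identity in (A) at $(x,\mu)$. The second gives
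\begin{equation}\label{eq:total}
\fM\big[(\gamma-\bar\gamma)\ip{N(x),e_k}-\ip{f(\cdot,x,\mu)-\bar f(x,\mu),e_k}\big]=0 .
\end{equation}
Uniform means are preserved under uniform limits. In \eqref{eq:total} take $x=be_1$, $\mu=\delta_x$ and $k=1$, divide by $b^{p-1}\|e_1\|_p^p$, and let $b\to\infty$. Since $p>2$ and $f,\bar f$ grow at most linearly, we get $\fM\gamma=\bar\gamma$. Now \eqref{eq:total} gives the identity for $f$ at $(x,\mu)$. The pairs $(x,\mu)$ considered are dense in $H\times\cP_2(H)$, because the atom at $x$ may have arbitrarily small mass. By (L), condition (A) holds everywhere.

\emph{Necessity of \textup{(A$+$)}.} Since \eqref{eq:strong} implies \eqref{eq:weak}, condition (A) holds. Keep $\xi,\mu,x$ as above, and let $F=\sigma_aF_0$ and $\var=t/T$. By \eqref{eq:short} and the It\^o isometry,
\[
\ip{u_\var^{F,\xi}(t)-\bar u^\xi(t),e_k}=\int_0^t\big\langle\big(g(a+s/\var,\xi,\mu)-\bar g(\xi,\mu)\big)dW_s,e_k\big\rangle+\rho,\qquad\E|\rho|\le C_{\mu,k}\,t .
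\]
Conditionally on $\xi=x$, the stochastic integral is a centred Gaussian variable with variance $t\,v(a,T)$, where
\[
v(a,T)=\frac1T\int_a^{a+T}\|(g(s,x,\mu)-\bar g(x,\mu))^*e_k\|^2ds .
\]
Therefore
\[
\mu(\{x\})\sqrt{2t\,v(a,T)/\pi}\le\E\|u_\var^{F,\xi}(t)-\bar u^\xi(t)\|+C_{\mu,k}\,t .
\]
By \eqref{eq:strong}, $\limsup_{T\to\infty}\sup_av(a,T)\le C'_{\mu,k}\,t$. Let $t\to0$ and use density as before.
\end{proof}

\section{Attractors and the second Bogolyubov theorem}

\subsection{Dissipative families}
Uniqueness in law gives the cocycle identity
\[
\Psi(t+s,G,\mu)=\Psi(t,\sigma_sG,\Psi(s,G,\mu)),
\]
and Proposition~\ref{prop:cont} gives continuity in $\mu$. A \emph{trajectory} of $G$ is a curve $\nu$ in $\cP_2(H)$ with $\nu_t=\Psi(t-s,\sigma_sG,\nu_s)$ for $s\le t$. It is \emph{entire} if it is defined on $\R$.

\begin{de}
A translation-invariant family $\fG\subset\fF_L$ is \emph{dissipative}, with constant $R>0$, if each bounded $K\subset\cP_2(H)$ has a time $T_K$ such that $m_2(\Psi(t,G,\mu))\le R$ for all $t\ge T_K$, $G\in\fG$ and $\mu\in K$.
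\end{de}

In a dissipative family, every bounded entire trajectory satisfies $m_2(\nu_t)\le R$ for all $t$. Under (L), (A) and (D), the family
\[
\fG_0=\{F^\var:F\in\cH(F_0),\ 0<\var\le1\}\cup\{\bar F\}
\]
is dissipative. Indeed, $\sigma_s(F^\var)=(\sigma_{s/\var}F)^\var$, and the bound in (D) passes to $\bar F$ by \eqref{eq:weak}. The families of products of two or three members of $\fG_0$ are also dissipative, because each marginal evolves by itself.

It is well known that superlinear damping gives bounds independent of the initial value. The next lemma shows that positivity of $\gamma$ on average is enough.

\begin{lem}\label{lem:down}
Assume \textup{(L)}, \textup{(A)} and $\bar\gamma>0$. There are $T_0>0$ and constants $R_q$, $q\ge1$, such that
\[
\int_H\|x\|^{2q}\,\Psi(t,G,\mu)(dx)\le R_q\qquad(t\ge2T_0,\ G\in\fG_0,\ \mu\in\cP_2(H)).
\]
\end{lem}

\begin{proof}
Choose $T_0$ so that the average of $\gamma$ over any interval of length at least $T_0$ is at least $\bar\gamma/2$. Since $\var\le1$, the damping coefficient $\gamma_G$ of each $G\in\fG_0$ satisfies $\int_{t-T_0}^t\gamma_G\,ds\ge\bar\gamma T_0/2$.

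Put $y(t)=\E[(1+\|u(t)\|^2)^q\,|\,E]$, first with $q=1$ and $E=\Omega$. We use It\^o's formula, the bound $\|u\|_p^p\ge c(1+\|u\|^2)^{p/2}-C$ and Jensen's inequality to get
\begin{equation}\label{eq:bern}
y'\le Cy-c\,\gamma_G\,y^{1+\beta},\qquad\beta=\frac{p-2}{2q}.
\end{equation}
Then $z=y^{-\beta}>0$ satisfies $z'\ge-\beta Cz+\beta c\gamma_G$. Hence
\[
z(t)\ge\beta c\,e^{-\beta CT_0}\,\bar\gamma T_0/2
\]
whenever \eqref{eq:bern} holds on $[t-T_0,t]$. This bounds $\E\|u(t)\|^2$ for $t\ge T_0$, independently of $\mu$ and $G$.

Now take $q>1$ and $E=\{\|u(0)\|\le n\}$ with $n$ large. All conditional moments are finite by \eqref{eq:cond}. For $t\ge T_0$ the measure argument of the coefficients is bounded. So \eqref{eq:bern} holds for $t\ge T_0$, with constants independent of $n$, $\mu$ and $G$. This bounds $y(t)$ for $t\ge2T_0$. Let $n\to\infty$.
\end{proof}

\subsection{Asymptotic compactness from absorption}\label{sec:ac}
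In this subsection $\fG$ is any dissipative family with constant $R$. We first turn absorption of laws into a conditional estimate for the state.

\begin{lem}\label{lem:drift}
There are $T,C>0$ such that every solution with coefficients in $\fG$ and $\E\|u(0)\|^2\le R$ satisfies
\[
\E\big[\|u(T)\|^2\,\big|\,\cF_0\big]\le\tfrac14\|u(0)\|^2+C .
\]
\end{lem}

\begin{proof}
Let $T=T_K>0$ for $K=\{m_2\le8R\}$. Take $E\in\cF_0$ with $\P(E)>0$, and put $a=\E[\|u(0)\|^2\,|\,E]$. It suffices to prove that $\E[\|u(T)\|^2\,|\,E]\le a/4+C$, with $C$ independent of $E$. If $a\le8R$, this follows from \eqref{eq:cond}.

Suppose that $a>8R$, and put $\theta=8R/a$. On $\Omega\times\{0,1\}$, let $\Q$ be the product of $\P(\cdot\,|\,E)$ and the Bernoulli law with parameter $\theta$. Include the second coordinate $\zeta$ in the initial $\sigma$-field. Then $W$ is a Wiener process both under $\Q$ and under $\Q_1=\Q(\cdot\,|\,\zeta=1)$.

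Let $v$ be the solution under $\Q$ with the same coefficients as $u$ and with $v(0)=\zeta u(0)$. Its initial second moment is $\theta a=8R$. So $\E_\Q\|v(T)\|^2\le R$, and hence
\[
\E_{\Q_1}\|v(T)\|^2\le R/\theta=a/8 .
\]
Under $\Q_1$, the processes $u$ and $v$ have the same initial value. Their equations differ only in the measure arguments, which are the law of $u(t)$ under $\P$ and the law of $v(t)$ under $\Q$. By \eqref{eq:energy}, both laws have second moments at most $C_T(1+R)$ on $[0,T]$, whatever $E$ is. The Lipschitz conditions, \eqref{eq:stab} and Gronwall's inequality therefore give $\E_{\Q_1}\|u(T)-v(T)\|^2\le C$. Thus
\[
\E\big[\|u(T)\|^2\,\big|\,E\big]=\E_{\Q_1}\|u(T)\|^2\le a/4+2C.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ac}
Let $G_n\in\fG$, let $t_n\to\infty$, and let $(\mu_n)$ be bounded in $\cP_2(H)$. Then the sequence $\Psi(t_n,G_n,\mu_n)$ is relatively compact in $\cP_2(H)$.
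\end{lem}

\begin{proof}
Let $T$ be as in Lemma~\ref{lem:drift}. After discarding an initial time segment, we may assume that $t_n=j_nT$ with integers $j_n\to\infty$, and that the solutions have second moment at most $R$ at all times. Tightness follows from Lemma~\ref{lem:tight}(i), applied to the last step of length $T$.

For any one of these solutions, put $Y_j=\|u(jT)\|^2$. Lemma~\ref{lem:drift} and \eqref{eq:cond} give
\begin{equation}\label{eq:two-mom}
\E[Y_{j+1}|\cF_{jT}]\le\tfrac14Y_j+C,\qquad\E[Y_{j+1}^2|\cF_{jT}]\le C(1+Y_j)^2,
\end{equation}
with $C$ independent of $n$ and $j$. Fix $\eta\in(0,1)$ so small that $4^{\eta-1}C^\eta<\frac12$. By H\"older's inequality,
\begin{equation}\label{eq:interp}
\E[Y_{j+1}^{1+\eta}|\cF_{jT}]\le\big(\tfrac14Y_j+C\big)^{1-\eta}C^\eta(1+Y_j)^{2\eta}\le\tfrac12Y_j^{1+\eta}+C' .
\end{equation}
As in \cite[Lemma 4.7]{CCL}, we now split according to the size of the initial value. Iterate \eqref{eq:interp} on $\{Y_0\le b\}$. On the complement, whose probability is at most $R/b$, iterate the first inequality of \eqref{eq:two-mom}. The result is
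\[
\E[Y_{j_n}\mathbf 1_{Y_{j_n}>S}]\le S^{-\eta}\big(b^{1+\eta}+2C'\big)+4^{-j_n}R+2CR/b .
\]
Let $n\to\infty$, then $S\to\infty$, and then $b\to\infty$. Since each $Y_{j_n}$ is integrable, the sequence is uniformly integrable.
\end{proof}

\begin{lem}\label{lem:limit}
Let $G_n,G\in\fG$ with $G_n\rightharpoonup G$, and let $t_n\to\infty$. Let $\nu^n$ be a trajectory of $G_n$ on $[-t_n,\infty)$, and suppose that the laws $\nu^n_{-t_n}$ are bounded in $\cP_2(H)$. Then a subsequence of $(\nu^n)$ converges in $W_2$, at every $t\in\R$, to a bounded entire trajectory of $G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ac} and a diagonal argument, a subsequence converges at every negative integer. Apply Proposition~\ref{prop:cont} starting from each of these times. It gives convergence at all times and shows that the limit is a trajectory of $G$. By dissipativity, its second moments are at most $R$.
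\end{proof}

\subsection{Existence and convergence of attractors}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) The first assertion follows from Lemma~\ref{lem:down}. For the second, note that \eqref{eq:diss} passes to the hull. It\^o's formula then gives
\[
\frac d{dt}\E\|u\|^2\le-\big(2(\lambda_1+\lambda)-c_1-c_2\big)\E\|u\|^2+c_0,
\]
which implies (D).

(ii) If $\mathcal K$ exists, its $1$-neighbourhood is bounded and absorbing, so (D) holds. Conversely, assume (D). Let $\mathcal K$ be the set of all limits of sequences $\Psi(t_n,G_n,\mu_n)$ with $t_n\to\infty$, $G_n\in\fG_0$ and $m_2(\mu_n)\le R$. Any sequence in $\mathcal K$ is within distance $1/n$ of such a sequence, so Lemma~\ref{lem:ac} shows that $\mathcal K$ is compact. By absorption and the same lemma, every sequence $\Psi(t_n,G_n,\mu_n)$ with $t_n\to\infty$ and bounded $(\mu_n)$ has a limit point in $\mathcal K$. This is the required attraction.

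(iii) For $G\in\fG_0$ put
\begin{equation}\label{eq:defA}
\cA(G)=\{\nu_0:\ \nu\text{ is a bounded entire trajectory of }G\}.
\end{equation}
Set $\cA^\var(F)=\cA(F^\var)$ and $\bar\cA=\cA(\bar F)$. Shifting trajectories in time gives $\Psi(t,G,\cA(G))=\cA(\sigma_tG)$.

Apply Lemma~\ref{lem:limit} with $G_n=G$. For trajectories that start in a bounded set at times $-t_n$, it shows that $\cA(G)$ is nonempty and pullback attracting. For bounded entire trajectories, which all lie in $\{m_2\le R\}$, it shows that $\cA(G)$ is compact.

Now let $\var_n\to0$ and $F_n\in\cH(F_0)$. By \eqref{eq:conv}, Lemma~\ref{lem:limit} applies with $G_n=F_n^{\var_n}$ and $G=\bar F$. So every sequence $\mu_n\in\cA^{\var_n}(F_n)$ has a limit point in $\bar\cA$, which proves \eqref{eq:usc}. Similarly, let $t_n\to\infty$ and take $G_n=\sigma_{t_n}(F_n^{\var_n})$. Then every sequence $\mu_n\in\Phi^{\var_n}(t_n,F_n,K)$ has a limit point in $\bar\cA$, which proves \eqref{eq:joint}.

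(iv) By Lemma~\ref{lem:down}, the whole space is mapped into one bounded set at time $2T_0$. So we may take $K=\cP_2(H)$. The moment bounds of that lemma hold at all later times and, by invariance, on the attractors. For two laws satisfying these bounds, the Cauchy--Schwarz inequality applied to a $W_2$-optimal coupling gives $W_q^q\le C_qW_2$.
\end{proof}

\subsection{Proof of the second Bogolyubov theorem}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Every bounded entire trajectory $\nu$, of a single equation or of a system, consists of the marginals of a bounded entire solution. To see this, start a solution at time $-n$ with law $\nu_{-n}$. By Lemma~\ref{lem:wp}, the joint laws of these solutions and the Wiener increments on $[-n,\infty)$ are consistent in $n$. Kolmogorov's extension theorem gives the entire solution, with the filtration generated by its past and the past Wiener increments. Lemma~\ref{lem:limit}, applied to $G_n=G=F_0^\var\times\bar F$, now proves the first assertion.

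(i) Put
\[
\rho_\var=\sup_{t\ge0}\sup_{F\in\cH(F_0)}W_2\big(\Phi^\var(t,F,\bar\mu),\bar\mu\big).
\]
Apply Lemma~\ref{lem:limit} to the trajectories of $F_0^\var$ that start from $\bar\mu$ at time $-n$. It gives a bounded entire trajectory that stays within $\rho_\var$ of $\bar\mu$. So it remains to show that $\rho_\var\to0$.

Suppose not. Choose $\eta>0$ and $\var_n\to0$ such that $\rho_{\var_n}>\eta$ and $\bar\mu$ attracts each point of the closed $\eta$-ball around it. For suitable $F_n$, the continuous curve $\Phi^{\var_n}(\cdot,F_n,\bar\mu)$ reaches distance $\eta$ from $\bar\mu$ at a first time $t_n$. By \eqref{eq:weak}, $t_n\to\infty$. Shift time by $t_n$ and apply Lemma~\ref{lem:limit}. We obtain a bounded entire trajectory $\nu$ of $\bar F$ with $W_2(\nu_t,\bar\mu)\le\eta$ for $t\le0$, and with equality at $t=0$.

The sequence $\nu_{-j}\in\bar\cA$ has a limit point $\nu_*$ in the closed $\eta$-ball. By stability, there is $\delta>0$ such that orbits starting within $\delta$ of $\bar\mu$ stay within $\eta/2$ of it. Choose $s$ with $W_2(\bar P_s^*\nu_*,\bar\mu)<\delta$. By continuity, $W_2(\nu_{s-j},\bar\mu)<\delta$ for some $j>s$. Then $W_2(\nu_0,\bar\mu)\le\eta/2$, a contradiction.

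(ii) Assume (U). Take $\var_n\to0$, pairs $(u_{\var_n},\bar u_n)$ as in the statement, and times $s_n\in\R$. The laws of $(u_{\var_n},\bar u_n)(s_n+t)$ form a bounded entire trajectory of $\sigma_{s_n}(F_0^{\var_n})\times\bar F$, with second moments at most $2R$. By \eqref{eq:conv} and Lemma~\ref{lem:limit}, a subsequence converges to a bounded entire trajectory of $\bar F\times\bar F$. This limit is realized by two bounded entire solutions of \eqref{eq:two} on a common basis, and they coincide by (U). Proposition~\ref{prop:cont} on $[0,1]$ now gives
\[
\E\sup_{s_n\le t\le s_n+1}\|u_{\var_n}(t)-\bar u_n(t)\|^2\to0
\]
along the subsequence. Hence $D_\var\to0$.

Conversely, suppose that $D_\var\to0$. Let $\bar u,\bar v$ be bounded entire solutions of \eqref{eq:two} on a common basis. Fix $\var$, and start the system $F_0^\var\times\bar F\times\bar F$ at time $-n$ from $(0,\bar u(-n),\bar v(-n))$. Lemma~\ref{lem:limit} yields a bounded entire solution $(u_\var,\bar u',\bar v')$ of this system such that $(\bar u'(t),\bar v'(t))$ has the law of $(\bar u(t),\bar v(t))$ for each $t$. Thus $\E\|\bar u(t)-\bar v(t)\|^2\le4D_\var$. Letting $\var\to0$ proves (U).
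\end{proof}

\appendix
\section{}

Since $\gamma$ may vanish, the equation need not be coercive in $V\cap L^p$. We adapt the monotonicity method of \cite[Chapter 4]{LR} to the weight $\gamma$. Put $p'=p/(p-1)$.

\begin{lem}\label{lem:ito}
Let $\xi\in L^2(\Omega,\cF_0;H)$, and let $u,\chi,\phi,\psi$ be progressive processes with
\[
\E\int_0^T\big(\|u\|_V^2+\gamma\|u\|_p^p+\gamma\|\chi\|_{p'}^{p'}+\|\phi\|^2+\|\psi\|^2\big)dt<\infty .
\]
Suppose that $u(t)=\xi+\int_0^t(Au-\gamma\chi+\phi)\,ds+\int_0^t\psi\,dW$ holds for almost every $(t,\omega)$, after pairing with each $e_k$. Then $u$ has a version in $L^2(\Omega;\mathcal C_T)$. For $B=I$ and $B=B_r$, it satisfies
\begin{equation}\label{eq:ito}
d\ip{Bu,u}=\big[2\ip{Au-\gamma\chi+\phi,Bu}+\operatorname{tr}(\psi^*B\psi)\big]dt+2\ip{Bu,\psi\,dW}.
\end{equation}
\end{lem}

\begin{proof}
For $r>0$, the operator $J_r=e^{r\Delta}$ is bounded from $H^{-1}$ and from $L^{p'}$ to $L^2$. So $J_ru$ has a version that is an $H$-valued It\^o process. The Hilbert space It\^o formula gives \eqref{eq:ito} for $B=J^2$, where $J=J_r$ or $J=J_r-J_s$. In the second case, the Burkholder--Davis--Gundy inequality yields
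\[
\E\sup_{t\le T}\|Ju\|^2\le2\E\|J\xi\|^2+C\,\E\int_0^T\big(|\ip{Au-\gamma\chi+\phi,J^2u}|+\|J\psi\|^2\big)dt .
\]
The semigroup $(J_r)$ is contractive and strongly continuous on $H$, $V$ and $L^p$. By dominated convergence, the right side tends to zero as $r,s\to0$. Hence $J_ru$ converges in $L^2(\Omega;\mathcal C_T)$ to a version of $u$. Passing to the limit gives \eqref{eq:ito} for $B=I$. The case $B=I-J_{r/2}^2$ follows by linearity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
We first solve \eqref{eq:input} for given $(\phi,\psi)$. Its Galerkin approximation in $H_n$ has a locally Lipschitz dissipative drift. It therefore has a global solution $u_n$, and
\begin{equation}\label{eq:gal}
\E\|u_n(T)\|^2+2\E\int_0^T\big(\|u_n\|_V^2+\gamma\|u_n\|_p^p\big)dt=\E\|P_n\xi\|^2+\E\int_0^T\big(2\ip{\phi,u_n}+\|P_n\psi\|^2\big)dt .
\end{equation}
So the left side is bounded. Along a subsequence, $u_n\to u$ weakly in $L^2(\Omega\times(0,T);V)$ and in $L^p(\gamma\,dt\,dx\,d\P)$, and $N(u_n)\to\chi$ weakly in $L^{p'}(\gamma\,dt\,dx\,d\P)$. The limit satisfies the hypotheses of Lemma~\ref{lem:ito}, and $u_n(T)\to u(T)$ weakly in $L^2(\Omega;H)$.

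By \eqref{eq:ito}, the right side of \eqref{eq:gal} converges to
\[
\E\|u(T)\|^2+2\E\int_0^T\big(\|u\|_V^2+\gamma\ip{\chi,u}\big)dt .
\]
Weak lower semicontinuity of the first two terms gives
\[
\limsup_n\E\int_0^T\gamma\ip{N(u_n),u_n}\,dt\le\E\int_0^T\gamma\ip{\chi,u}\,dt .
\]
Minty's argument now shows that $\gamma\chi=\gamma N(u)$, so $u$ solves \eqref{eq:input}. Each term on the left of \eqref{eq:gal} then converges to the corresponding term for $u$. In particular, $u_n\to u$ strongly in $L^2(\Omega\times(0,T);V)$.

To prove \eqref{eq:stab}, apply \eqref{eq:ito} to $u-u'$, drop the nonpositive terms coming from $A$ and $N$, and use the Burkholder--Davis--Gundy and Young inequalities. In particular, the solution of \eqref{eq:input} is unique, and the whole Galerkin sequence converges.

Now map an adapted $v\in L^2(\Omega;\mathcal C_T)$ to the solution of \eqref{eq:input} with $\phi=f(t,v,\Law{v(t)})$ and $\psi=g(t,v,\Law{v(t)})$. By \eqref{eq:stab}, some iterate of this map is a contraction. This gives existence and uniqueness. Start the Picard iteration from $0$. By induction, the joint laws with $W-W_0$ of the iterates and of their Galerkin approximations depend only on $F$ and $\Law\xi$. The same is then true of the limit.

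Estimate \eqref{eq:energy} follows from \eqref{eq:ito}, linear growth, and the Burkholder--Davis--Gundy and Gronwall inequalities. For \eqref{eq:cond}, work under $\P(\cdot\,|\,E)$, where $E\in\cF_0$ is any event of positive probability on which $\xi$ is bounded. By \eqref{eq:energy}, the coefficients satisfy $\|f\|^2+\|g\|^2\le C_T(\|u\|^2+\E X)$ along the solution. Apply It\^o's formula to $(1+\|u\|^2)^q$, stopped when $\|u\|$ reaches $n$, and drop the nonpositive terms. The same two inequalities, followed by $n\to\infty$, give $\E[\sup_{t\le T}\|u\|^{2q}\,|\,E]\le C_{T,q}\E[X^q\,|\,E]$. This is \eqref{eq:cond}.
\end{proof}

We finish by justifying Remark~\ref{rem:A}(ii). Instead of taking an operator square root, we enlarge the noise, as is done in the theory of martingale measures \cite{EM}.

\begin{lem}\label{lem:root}
Let $F_0\in\fF_L$, and suppose that the uniform means on the left sides in \textup{(A)} exist. Then some time-independent $\bar F\in\fF_L$ satisfies \textup{(A)}.
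\end{lem}

\begin{proof}
Put $\bar\gamma=\fM\gamma$. The averages $\frac1n\int_0^nf(s,x,\mu)\,ds$ are bounded and converge coordinatewise. Their weak limit $\bar f(x,\mu)$ inherits the bounds on $f$.

Fix a Banach limit $\operatorname{Lim}$. For bounded Borel functions $v,w:\R\to U$, put
\[
(v,w)=\operatorname{Lim}_n\frac1n\int_0^n\ip{v(s),w(s)}_U\,ds .
\]
Take the span of the functions $v_{k,x,\mu}=g(\cdot,x,\mu)^*e_k$, divide by the null space of this form, and complete. The resulting Hilbert space is separable, because $g$ is Lipschitz and $H\times\cP_2(H)$ is separable. So it has an isometric embedding $\iota$ into $U$. Define $\bar g(x,\mu)^*e_k=\iota v_{k,x,\mu}$. For every $m$,
\[
\sum_{k\le m}\|\iota v_{k,x,\mu}-\iota v_{k,y,\nu}\|^2\le\sup_t\|g(t,x,\mu)-g(t,y,\nu)\|^2,\qquad\sum_{k\le m}\|\iota v_{k,0,\delta_0}\|^2\le L^2 .
\]
Thus $\bar g$ takes values in $L_2(U,H)$ and satisfies the required bounds. Finally,
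\[
\ip{\bar g\bar g^*(x,\mu)e_j,e_k}=(v_{j,x,\mu},v_{k,x,\mu})=\fM\ip{gg^*(\cdot,x,\mu)e_j,e_k}.\qedhere
\]
\end{proof}

\end{document}
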